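# Energy Transfer along Individual Quantum Trajectories and the Effective Collapse of the Wavefunction

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is shown that when a quantum system of finite energy disperses, almost every deBroglie-Bohm trajectory has a final velocity and hence a conserved energy of its own. The wave field's share of this energy passes entirely to the particles. The energy has exactly the Born distribution, and conditioning on its value reproduces the projection postulate at late times. These results hold for any number of interacting particles, with Coulomb or other long-range forces, and need no further smoothness or localisation of the wavefunction. For a single particle, the final velocity is shown to exist for every state of finite energy.

## 1. Introduction

Particles in deBroglie-Bohm Theory can gain kinetic energy when no classical force acts on them. Riggs [1] attributes this energy to the wave field. For one classically-free particle, he takes the total energy to be the mean value H of the Hamiltonian and assigns H − T to the field, where T is the kinetic energy. He then argues, from a Gaussian approximation to a particle leaving a box, that 'collapse' stands in for a transfer of energy from field to particle. This leaves open whether the transfer settles to a definite amount in general, what that amount is, and how it relates to the projection postulate. These questions will be answered below for all dispersing systems. They bear also on the conclusion of Maudlin, Okon and Sudarsky [2] that pilot-wave theory has no useful, generically conserved energy.

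The main task is to prove that individual trajectories have final velocities. The closest earlier result is that of Römer, Dürr and Moser [3]. It concerns one particle in a potential falling faster than $|x|^{-4}$, with no zero-energy resonance or eigenvalue, and a wavefunction subject to strong smoothness and decay conditions. Dürr, Kolb, Moser and Römer [4] treated a dense set of states of non-interacting particles and left interacting particles as an open problem. Galvan [5] identified the distribution of final velocities in general, but assumed their existence. Related results in stochastic mechanics are due to Shucker and to Carlen [6].

We set $\hbar=1$ and scale the coordinates so that all masses are one. The normalised wavefunction $\Psi=Re^{iS}$ on configuration space $\mathbb R^d$ and the configuration $X(t)$ then obey [7]:

$$i\,\partial_t\Psi=\hat H\Psi=(-\tfrac12\nabla^2+V)\Psi,\qquad dX/dt=v=\mathrm{Im}(\nabla\Psi/\Psi)\quad\ldots(1)$$

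The particles' kinetic energy is $T=\frac12|v|^2$. With $\mathbb E$ denoting the mean over trajectories, we have:

$$H=\langle\Psi,\hat H\Psi\rangle=\mathbb E\,T+\mathbb E\,V+\tfrac12\int|\nabla R|^2dx\quad\ldots(2)$$

The last term is the mean of the quantum potential $Q=-\nabla^2R/2R$. Below, $\|\cdot\|$ is the $L^2$ norm, $W^{k,2}$ are the Sobolev spaces, and $\lesssim$ means 'at most a constant times'.

The assumptions, and the published results to be used, are as follows.

- Forces

The potential is a finite sum $V=\sum_bV_b(x^b)$, where $x^b$ is the component of $x$ perpendicular to a proper subspace $\Pi_b$. For a pair force, $\Pi_b$ is the set on which the two particles coincide. Each real function $V_b$ splits as $V_b^s+V_b^l$. Here $V_b^s$ is bounded relative to the Laplacian with relative bound zero, $V_b^l$ is continuously differentiable, and for some $0<\mu\le1$ and all large $|z|$:

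$$|V_b^s(z)|+|\nabla V_b^l(z)|\lesssim|z|^{-1-\mu},\qquad|V_b^l(z)|\lesssim|z|^{-\mu}\quad\ldots(3)$$

Coulomb forces of either sign are included. Let $Z$ be the complement of the union of the $\Pi_b$. For a single particle in a potential $Z=\mathbb R^d\setminus\{0\}$, and for a classically-free system $Z=\mathbb R^d$.

- States and trajectories

A state has finite energy if $\Psi_0\in W^{1,2}$. Then $\Psi_t$ is continuous and bounded in $W^{1,2}$. An ensemble of trajectories is any probability measure on locally absolutely continuous paths which obey equation (1) at almost all times and have density $|\Psi_t|^2$ at each time $t$.

For smooth states this is the usual, unique ensemble [8]. An ensemble always exists, since any weakly continuous probability solution of the continuity equation with locally time-integrable $\int|v|^2|\Psi|^2dx$ is carried by such paths [9]. The results below hold for every ensemble.

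- Dispersing states

A state will be called dispersing if

$$\sup_K\ \liminf_{t\to\infty}\int_{x/t\in K}|\Psi_t|^2dx=1\quad\ldots(4)$$

where $K$ runs over compact subsets of $Z$. This says that the particles all separate. Every classically-free state is dispersing. For a single particle, the distribution of $x/t$ has a limit whose weight at the origin is the squared norm of the bound part of $\Psi$ [10], so every state orthogonal to the bound states is dispersing. By asymptotic completeness for Coulomb forces [11], so is every state of a system of like charges.

- A pointwise inequality

If $g\in W^{1,2}$ and $M(\nabla g)$ is the Hardy-Littlewood maximal function of $|\nabla g|$, then for all $y,y'$ outside a null set [12]:

$$|g(y)-g(y')|\le C|y-y'|\,[M(\nabla g)(y)+M(\nabla g)(y')],\qquad\|M(\nabla g)\|\lesssim\|\nabla g\|\quad\ldots(5)$$

## 2. Final Velocities

Let $Y=X(t)/t$. The following will be proved in this section.

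**Result A.** *For every state of finite energy and almost every trajectory, either $Y$ converges to a point $u\in Z$ as $t\to\infty$, or $Y$ has no limit point in $Z$. The first alternative has probability one if the state is dispersing. For a single particle, $Y$ converges almost surely whatever the state.*

Put $y=x/t$, $p=-i\nabla$ and, for compact $K\subset Z$, $\alpha_K(t)=\|1_K(y)(p-y)\Psi_t\|$. Since $dY/dt=(v-Y)/t$ and

$$\mathbb E\,[1_K(Y)|v-Y|^2]\le\alpha_K(t)^2\quad\ldots(6)$$

convergence would be immediate if $\int\alpha_K\,dt/t$ were finite. For a general state we have only the finiteness of $\int\alpha_K^2\,dt/t$. It must therefore be shown that the part of the velocity which is linear in a small disturbance of the wave field cancels along trajectories, leaving a quadratic drift. There are four steps.

- A propagation estimate

We first show that

$$\int_1^\infty\alpha_K(t)^2\,\frac{dt}{t}<\infty\quad\ldots(7)$$

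The estimate and its method are due to Graf [13]. The argument is given because no energy cut-off is allowed here.

Let $\Pi_a$ run over all intersections of the $\Pi_b$, together with $\mathbb R^d$. Write $y_a$ and $y^a$ for the components of $y$ along and perpendicular to $\Pi_a$. For small $\theta>0$ put $c_a=\theta^{1+\dim\Pi_a}$, except that $c_a=0$ for $\mathbb R^d$. Define the convex function

$$f_0(y)=\max_a\,(1+c_a+|y_a|^2)^{1/2}$$

The maximum is attained by those $a$ which maximise $c_a-|y^a|^2$.

Suppose that $a$ is maximising and $\Pi_a\not\subset\Pi_b$, and let $\Pi_{a'}=\Pi_a\cap\Pi_b$. Then $c_a\le\theta c_{a'}$ and $|y^{a'}|^2\le C_0(|y^a|^2+|y^b|^2)$, where $C_0$ depends only on the subspaces. Comparison with $\mathbb R^d$ gives $|y^a|^2\le c_a$. Comparison with $a'$ then gives:

$$c_{a'}\le c_a+|y^{a'}|^2\le(1+C_0)\theta c_{a'}+C_0|y^b|^2$$

For small $\theta$ this forces $|y^b|\ge2\eta$, with some fixed $\eta>0$. Hence $f_0$ is independent of $y^b$ where $|y^b|<2\eta$. Also, for small $\theta$, $f_0=(1+|y|^2)^{1/2}$ near $K$.

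Let $f$ be a mollification of $f_0$ over a sufficiently small radius. It is convex, its Hessian $f''$ is positive definite on $K$, and it is independent of $y^b$ where $|y^b|<\eta$. Its derivatives of every positive order are bounded. So is $f-y\cdot\nabla f$, because $f\ge|y|-C$, $|\nabla f|\le1$ and, by convexity, $f-y\cdot\nabla f\le f(0)$. Therefore

$$m(t)=\int\big[(f-y\cdot\nabla f)|\Psi|^2+\nabla f\cdot\mathrm{Im}(\bar\Psi\nabla\Psi)\big]dx$$

with $f$ and its derivatives evaluated at $y$, is bounded by a constant times $\|\Psi_0\|^2_{W^{1,2}}$.

Take $\Psi_0\in W^{2,2}$ with $|x|\Psi_0\in L^2$, conditions which the evolution preserves. Differentiation gives:

$$\frac{dm}{dt}=\frac1t\langle(p-y)\Psi,f''(p-y)\Psi\rangle-\frac1{4t^3}\langle\Psi,(\nabla^4f)\Psi\rangle+\int V\,\mathrm{div}_x(|\Psi|^2\nabla f)\,dx$$

In the region $|x^b|<\eta t$, the field $\nabla f$ is parallel to $\Pi_b$, along which $V_b$ is constant. This region thus contributes nothing to the term containing $V_b$. The remaining region contributes $O(t^{-1-\mu})\|\Psi_0\|^2_{W^{1,2}}$ by (3), the term with $V_b^l$ being first integrated by parts. Integration in $t$ bounds the integral (7) by a constant times $\|\Psi_0\|^2_{W^{1,2}}$. By density, the bound holds for all states of finite energy.

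- A smoothing estimate

Change to the expanding frame:

$$\tau=-1/t,\qquad\phi(\tau,y)=t^{d/2}e^{-it|y|^2/2}\,\Psi(t,ty)$$

Then $Y$ has density $|\phi|^2$, $dY/d\tau=\mathrm{Im}(\nabla\phi/\phi)$, and $\phi$ obeys the Schrödinger equation with potential $t^2V(ty)$. Let $0\le\chi\le1$ be smooth with compact support $K\subset Z$, and put $w=\chi\phi$. This function is continuous in $\tau$ with values in $W^{1,2}$, and

$$i\,\partial_\tau w=-\tfrac12\nabla^2w+F,\qquad F=t^2V(ty)w+F_1\quad\ldots(8)$$

where $F_1=\nabla\chi\cdot\nabla\phi+\frac12(\nabla^2\chi)\phi$. Let $\omega=\alpha_K+1/t$, which is bounded and, by (7), square integrable against $dt/t$. For $t$ beyond some $t_0\ge1$:

$$\|\nabla w\|+\|F_1\|\lesssim t\,\omega(t),\qquad\|F\|\lesssim t^{2-\mu}\quad\ldots(9)$$

Let $\xi$ be the Fourier variable and, for $\lambda>0$, define:

$$\Gamma=\frac{\lambda^2|\xi|^2}{t^2+\lambda^2|\xi|^2},\qquad e(\lambda,t)=\langle w,\Gamma w\rangle\in[0,1]$$

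We need the following estimate, which is of the local smoothing type [14]:

$$\int_{t_0}^\infty e(\lambda,t)\frac{dt}t\lesssim\begin{cases}\lambda^2,&\lambda\le1\\(1+\log\lambda)^2,&\lambda\ge1\end{cases}\quad\ldots(10)$$

The first case follows from $e\le\lambda^2\|\nabla w\|^2/t^2$. For the second, $t\partial_t\Gamma=-\lambda\partial_\lambda\Gamma$ and equation (8) give:

$$t\,\partial_te+\lambda\,\partial_\lambda e=(2/t)\,\mathrm{Im}\langle\Gamma w,F\rangle$$

Since $\|\Gamma w\|^2\le e$, the contribution of $F_1$ is $O(\omega\sqrt e)$. That of the short-range potentials is $O(t^{-\mu})$.

The long-range part of $t^2V(ty)$ agrees on $K$ with a real function $\tilde V$ whose Lipschitz constant is $O(t^{2-\mu})$. Its contribution is at most $\|[\Gamma,\tilde V]\|/t$. Now $1-\Gamma$ is convolution with a probability density whose first absolute moment is $O(\lambda/t)$, so this contribution is $O(\lambda t^{-\mu})$. Thus:

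$$|t\,\partial_te+\lambda\,\partial_\lambda e|\lesssim\omega\sqrt e+(1+\lambda)t^{-\mu}\quad\ldots(11)$$

Fix $\lambda_0\ge1$, let $t_1=\max(t_0,\lambda_0^{1/\mu})$, and put $N(\lambda)=\int_{t_1}^{t_2}e\,dt/t$. For $1\le\lambda\le\lambda_0$, integration of (11) and the Cauchy-Schwarz inequality give $\lambda N'\lesssim1+\sqrt N$, uniformly in $\lambda_0$ and $t_2$. As $N(1)\lesssim1$, we obtain $N(\lambda_0)\lesssim(1+\log\lambda_0)^2$. The interval $[t_0,t_1]$ adds at most $\mu^{-1}\log\lambda_0$. This proves (10).

It also follows that, for every compact $K\subset Z$:

$$\alpha_K(t)\to0\quad\ldots(12)$$

Indeed, $e(1,t)$ is integrable in $\log t$ and has a bounded derivative in $\log t$ by (11), so it tends to zero. Further,

$$\|\nabla w\|^2/t^2\le e(1,t)^{1/2}\,\|(1+|\xi|^2/t^2)\hat w\|$$

and the last norm is bounded if $\Psi_0\in W^{2,2}$. Taking $\chi=1$ near the given compact set proves (12) for such states. The general case follows by density, since $\alpha_K(t)\lesssim\|\Psi_0\|_{W^{1,2}}$ uniformly in $t$.

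- Cancellation along trajectories

This is the central step. It combines dyadic subdivision, as in the 'sewing' arguments of rough path theory [15], with maximal functions evaluated along a flow, as used by Crippa and De Lellis [16].

Let $B$ be an open ball with closure in $Z$, and take $\chi=1$ on $B$. Write $Y_\sigma$ for $Y$ at $\tau=\sigma$. Its density on $B$ is $|w(\sigma)|^2$, so for any $g\in L^2$:

$$\mathbb E\big[1_B(Y_\sigma)\,|g(Y_\sigma)/w(\sigma,Y_\sigma)|^2\big]\le\|g\|^2\quad\ldots(13)$$

This inequality deals with the nodes of the wavefunction.

Let $J$ be a compact interval of $\tau$ on which $\|F\|\le\kappa$, and define:

$$\varepsilon(r,\sigma)=\|\min(r|\xi|,1)\,\hat w(\sigma)\|+r^2\kappa,\qquad q(r)^2=\frac1r\int_J\varepsilon(r,\sigma)^2d\sigma$$

Duhamel's formula for equation (8) shows that, when $|\sigma-s|\le2r^2$:

$$\varepsilon(r,\sigma)\le3\varepsilon(r,s),\qquad\|w(\sigma)-w(s)\|\lesssim\varepsilon(r,s)\quad\ldots(14)$$

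For $I=[s,s+r^2]\subset J$, let $A_I=\int_I\nabla w\,d\sigma$. Integrating equation (8) gives:

$$|\xi|^2\int_I\hat w\,d\sigma=2i[\hat w(s+r^2)-\hat w(s)]-2\int_I\hat F\,d\sigma$$

This identity and (14) yield the first of the bounds

$$\|\nabla A_I\|\lesssim\varepsilon(r,s),\qquad\|A_I\|\lesssim r\,\varepsilon(r,s)\quad\ldots(15)$$

The second follows from the first for frequencies $|\xi|>1/r$, and directly from (14) for $|\xi|\le1/r$.

Let $O_I$ be the event that $Y$ stays in $B$ throughout $I$, and let $\delta_IY$ be the change in $Y$ over $I$. We compare this change with one computed at the starting position:

$$G_I=\mathrm{Im}\frac{A_I(Y_s)}{w(s,Y_s)},\qquad D_I=\mathbb E\big[1_{O_I}|\delta_IY-G_I|\big]$$

For $r^2=2^{-k}|J|$, let $D(r)$ be the sum of the $D_I$ over the partition of $J$ into intervals of length $r^2$.

First, $D(r)\to0$ as $r\to0$. To see this, put $\Xi(\sigma)=(1_B\nabla w/w)(\sigma,Y_\sigma)$. For continuous $g$ with compact support in $B$:

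$$\mathbb E|\Xi(\sigma)-g(Y_\sigma)|=\int_B\big|\bar w\nabla w-g|w|^2\big|\,dy$$

This is continuous in $\sigma$ and can be made arbitrarily small at any given $\sigma$ by the choice of $g$. As the paths are continuous, $\Xi$ is continuous in mean, and so uniformly continuous in mean on $J$. On $O_I$ we have $\delta_IY=\mathrm{Im}\int_I\Xi\,d\sigma$. Hence, by (13):

$$D(r)\le|J|\sup_{|\sigma-s|\le r^2}\big(\mathbb E|\Xi(\sigma)-\Xi(s)|+\|\nabla w(\sigma)-\nabla w(s)\|\big)\to0$$

Next, let $I$ be the union of $I'=[s,s']$ and the following interval $I''$, each of length $r^2$. Abbreviate $\varepsilon=\varepsilon(r,s)$, $A=A_{I''}$, $y=Y_s$, $y'=Y_{s'}$, $w_0=w(s,y)$ and $w_1=w(s',y')$. On $O_I$:

$$G_I-G_{I'}-G_{I''}=\mathrm{Im}\left[\frac{A(y)}{w_0}-\frac{A(y')}{w_1}\right]\quad\ldots(16)$$

Split $w(s)=w_{\rm lo}+w_{\rm hi}$ at the frequency $|\xi|=1/r$. With $C$ as in (5), let

$$g=|w(s')-w(s)|+|w_{\rm hi}|+CrM(\nabla w_{\rm lo})+CM(\nabla A)+|A|/r$$

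By (5), (14) and (15), $\|g\|\lesssim\varepsilon$. Almost surely, whenever $|y-y'|\le r$:

$$|w_1-w_0|\le g(y)+g(y'),\qquad|A(y)-A(y')|\le|y-y'|\,[g(y)+g(y')]\quad\ldots(17)$$

Put $\beta=g(y)/|w_0|+g(y')/|w_1|$ and $z=\min(|y-y'|/r,1)$. We claim that

$$|G_I-G_{I'}-G_{I''}|\le2r\beta(\beta+z)\quad\ldots(18)$$

The modulus of (16) never exceeds $r\beta$, which settles the cases $z=1$ and $\beta\ge\frac12$. Otherwise (17) gives $|w_1-w_0|\le\beta\max(|w_0|,|w_1|)$, so that $|w_0|$ and $|w_1|$ agree within a factor of two. Then:

$$\frac{|A(y)-A(y')|}{|w_0|}\le2rz\beta,\qquad\frac{|A(y')|}{|w_1|}\,\frac{|w_1-w_0|}{|w_0|}\le2r\beta^2$$

Adding these proves (18).

Now $z^2\le2|G_{I'}|^2/r^2+2|\delta_{I'}Y-G_{I'}|/r$ and $O_I=O_{I'}\cap O_{I''}$. From (13) and (15):

$$\mathbb E[1_{O_I}\beta^2]\lesssim\varepsilon^2,\qquad\mathbb E[1_{O_I}z^2]\lesssim\varepsilon^2+D_{I'}/r$$

Taking the mean of (18) and using the Cauchy-Schwarz inequality, we find:

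$$D_I\le D_{I'}+D_{I''}+C_1r\varepsilon^2+C_1(r\varepsilon^2)^{1/2}D_{I'}^{1/2}$$

By (14), the sum of $r\varepsilon^2$ over the intervals $I$ is $\lesssim q(r)^2$. Summing over $I$ therefore gives:

$$D(\sqrt2\,r)^{1/2}\le D(r)^{1/2}+C_2\,q(r)$$

Iterate this from $r\to0$ up to a scale $r_*$, and bound the mean of $|G_I|$ by (13) and (15). The result is:

$$\sum_{|I|=r_*^2}\mathbb E\big[1_{O_I}|\delta_IY|\big]\lesssim\Big(\sum_{r<r_*}q(r)\Big)^2+\frac{|J|}{r_*}\,(1+r_*^2\kappa)\quad\ldots(19)$$

where $r$ runs over the values $2^{-k/2}r_*$ and the constant depends only on $d$. The first term on the right is the required quadratic drift.

- Convergence of the trajectories

Apply (19) to the intervals $J_n=[-2^{-n},-2^{-n-1}]$, which correspond to $2^n\le t\le2^{n+1}$, for all large $n$. Write $r=2^{-n}\lambda$, so that $\lambda$ runs over integer powers of $\sqrt2$. Take $r_*=2^{-n}\lambda_n$ with $\lambda_n^2=2^{\lfloor\mu n/2\rfloor}$.

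By (9), we may take $r^2\kappa\lesssim\lambda^22^{-\mu n}$. The last term of (19) is thus $O(1/\lambda_n)$, which is summable in $n$. Since $\min(r|\xi|,1)^2\lesssim\Gamma$ and $d\tau=dt/t^2$, we also have:

$$q(r)^2\lesssim\frac1\lambda\int_{2^n}^{2^{n+1}}e(\lambda,t)\frac{dt}t+\lambda^32^{-2\mu n}$$

Minkowski's inequality and (10) now give:

$$\Big[\sum_n\Big(\sum_{r<r_*}q(r)\Big)^2\Big]^{1/2}\lesssim\sum_{\lambda\le1}\lambda^{1/2}+\sum_{\lambda>1}\frac{1+\log\lambda}{\lambda^{1/2}}+\Big[\sum_n\lambda_n^32^{-2\mu n}\Big]^{1/2}<\infty$$

Let $\ell_I$ be the length of path traced inside $B$ during $I$. By (9) and (13), $\mathbb E\,\ell_I^2\le|I|\int_I\|\nabla w\|^2d\sigma\lesssim4^n|I|^2$. The sum over the intervals of length $r_*^2$ in $J_n$ is $O(2^{-n}\lambda_n^2)$, which is again summable. Hence, almost surely,

$$\sum_I1_{O_I}|\delta_IY|<\infty,\qquad\sum_I\ell_I^2<\infty\quad\ldots(20)$$

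where $I$ now runs over all these intervals in all the $J_n$.

Suppose that $Y$ stays in $B$ during $[s,s')$. Then $|Y_{s'}-Y_s|$ is at most a tail of the first sum in (20) plus two of the $\ell_I$. This bound tends to zero as $s\to0$, uniformly in $s'$. A path that enters the concentric ball of half the radius at a sufficiently late time therefore never leaves $B$, and it converges. Countably many such half-balls cover $Z$, which proves the alternative stated in Result A.

A path with no limit point in $Z$ eventually stays outside each compact $K\subset Z$. The probability of the first alternative thus equals the left-hand side of equation (4).

Finally, $|Y|\le|X(0)|/t+t^{-1}\int_0^t|v|\,dt'$, and the last term has bounded mean. Fatou's lemma gives $\liminf|Y|<\infty$ almost surely. For a single particle, a continuous path with this property and no limit point in $\mathbb R^d\setminus\{0\}$ must tend to zero. This completes the proof of Result A.

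## 3. Energy Transfer and Energy Conservation

For a dispersing state, Result A allows us to define the energy of an individual trajectory:

$$\mathcal E=\tfrac12|u|^2\quad\ldots(21)$$

The limit $u$ does not depend on the time from which the motion is followed. Where trajectories are unique, $\mathcal E$ is therefore a function of the instantaneous state $(\Psi_t,X(t))$ and a constant of the motion.

**Result B.** *For every dispersing state of finite energy, the distribution of $\mathcal E$ is the spectral measure $\nu$ of $\hat H$ in that state. As $t\to\infty$,*

$$\mathbb E|T-\mathcal E|\to0,\qquad\mathbb E|V|\to0,\qquad\int|\nabla R|^2dx\to0\quad\ldots(22)$$

*and, along almost every trajectory,*

$$\frac1t\int_0^t|T-\mathcal E|\,dt'\to0\quad\ldots(23)$$

We begin with a relation familiar from scattering theory [10]. For continuous $h$ vanishing at infinity:

$$\big\|[h(\hat H)-h(\tfrac12|y|^2)]\Psi_t\big\|\to0\quad\ldots(24)$$

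To derive it, take $\zeta$ non-real, $\chi$ as before, and $\chi_1=\chi/(\frac12|y|^2-\zeta)$. Then:

$$\chi_1\Psi-(\hat H-\zeta)^{-1}\chi\Psi=(\hat H-\zeta)^{-1}\big[\tfrac12(p+y)\cdot(p-y)+V+O(1/t)\big]\chi_1\Psi$$

By (3) and (12), the expression on which the resolvent acts tends to zero in $W^{-1,2}$. The resolvent maps this space boundedly into $L^2$. By equation (4), $\chi$ can be chosen so that $\limsup\|(1-\chi)\Psi_t\|$ is as small as we please. This proves (24) for $h(E)=(E-\zeta)^{-1}$, and linear combinations of these functions are uniformly dense in the required class.

It follows from (24) and Result A that

$$\int h\,d\nu=\lim_{t\to\infty}\mathbb E\,h(\tfrac12|Y|^2)=\mathbb E\,h(\mathcal E)$$

So $\mathcal E$ has distribution $\nu$, and in particular $\mathbb E\,\mathcal E=H$.

Since $V$ has relative bound zero, for each $\gamma>0$ and large $t$ we have:

$$\mathbb E|V|\le O(t^{-\mu})+\gamma\|\Psi_t\|_{W^{1,2}}^2+C_\gamma\|(1-\chi)\Psi_t\|^2$$

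Hence $\mathbb E|V|\to0$. By (4), (6) and (12), $v-Y\to0$ in probability, so $T\to\mathcal E$ in probability. Fatou's lemma gives $\liminf\mathbb E\,T\ge H$. Equation (2) then forces both $\mathbb E\,T\to H$ and $\int|\nabla R|^2dx\to0$. Non-negative variables that converge in probability, and whose means converge to the mean of the limit, converge in mean. This proves (22).

By (6), (7) and Result A, $\int^\infty|v-Y|^2dt/t$ converges almost surely. Kronecker's lemma and $Y\to u$ give $t^{-1}\int_0^t|v-u|^2dt'\to0$, from which (23) follows. This proves Result B.

A single particle may also have a bound part, $\Psi=\Psi^{\rm c}+\Psi^{\rm b}$. Approximation by finite sums of eigenfunctions shows that $\|1_K(y)\Psi_t^{\rm b}\|\to0$. The distribution of $u$ on $Z$ is therefore determined by $\Psi^{\rm c}$ alone. The particle has a non-zero final velocity with probability $\|\Psi^{\rm c}\|^2$, and on that event $\mathcal E$ is distributed by the spectral measure of $\Psi^{\rm c}$.

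The energy content of the wave field in an individual dispersing system can now be identified as:

$$W=\mathcal E-T-V\quad\ldots(25)$$

By equation (2), the mean of $W$ is the mean quantum potential at every time. By (22), $\mathbb E|W|\to0$, so the transfer to the particles is complete.

No other assignment has the correct mean and avoids leaving the field with negative energy. Suppose that $\mathcal E'$ is constant along each trajectory and has mean $H$. The corresponding field energy $\mathcal E'-T-V$ tends in mean to $\mathcal E'-\mathcal E$, whose mean is zero. If this residue is never negative, then $\mathcal E'=\mathcal E$ almost surely.

The choice $\mathcal E'=H$ made in [1] is thus correct on average, but leaves a negative residue with positive probability. Otherwise $\nu$ would be a point mass and $\Psi$ a bound state, which does not disperse.

The free Gaussian packet illustrates this. With $\hbar$ and the mass $m$ restored, a packet at rest at the origin with initial width $\sigma_o$ has the trajectories $X(t)=X(0)[1+(\hbar t/2m\sigma_o^2)^2]^{1/2}$ [7]. Hence:

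$$\mathcal E=\frac{\hbar^2|X(0)|^2}{8m\sigma_o^4},\qquad H=\frac{3\hbar^2}{8m\sigma_o^2}\quad\ldots(26)$$

The quantity $H-T$ eventually becomes negative whenever $|X(0)|>\sqrt3\,\sigma_o$, whereas $W$ decreases to zero on every trajectory.

## 4. Effective Wavefunction Collapse

Suppose that the energy is found, by time of flight, to lie in a Borel set $\Delta$ with $\nu(\Delta)>0$. Orthodox Quantum Theory then replaces $\Psi$ by $\Psi^\Delta=1_\Delta(\hat H)\Psi$, up to normalisation. In deBroglie-Bohm Theory such a replacement is justified when the configuration remains in one of several separated packets [7, 17]. For a dispersing system the replacement can now be derived from the energy transfer.

Let $\rho_t^\Delta$ be the part of the density of $X(t)$ contributed by trajectories with $\mathcal E\in\Delta$. Let $v^\Delta$ be the velocity field of $\Psi^\Delta$.

**Result C.** *For every dispersing state of finite energy, as $t\to\infty$,*

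$$\int\big|\rho_t^\Delta-|\Psi_t^\Delta|^2\big|\,dx\to0\quad\ldots(27)$$

*Further, $(v-v^\Delta)(t,X(t))\to0$ in probability on the event $\mathcal E\in\Delta$.*

To prove this, choose a continuous $0\le h\le1$ of compact support whose distance from $1_\Delta$ in $L^2(\nu)$ is less than $\gamma$. Since $\nu$ is both the spectral measure and the distribution of $\mathcal E$:

$$\mathbb E|1_\Delta(\mathcal E)-h(\mathcal E)^2|\le2\gamma,\qquad\int\big||h(\hat H)\Psi_t|^2-|\Psi_t^\Delta|^2\big|\,dx\le2\gamma$$

Weighting the trajectories by $h(\frac12|Y|^2)^2$ gives exactly the density $|h(\frac12|y|^2)\Psi_t|^2$. The integral in (27) is therefore at most

$$4\gamma+\mathbb E\big|h(\mathcal E)^2-h(\tfrac12|Y|^2)^2\big|+2\big\|[h(\hat H)-h(\tfrac12|y|^2)]\Psi_t\big\|$$

The last two terms tend to zero by Result A and (24). As $\gamma$ is arbitrary, (27) follows.

Since $\rho_t^\Delta\le|\Psi_t|^2$, (27) shows that $\Psi^\Delta$, once normalised, is itself a dispersing state. It has finite energy, so (6) and (12) show that $v^\Delta-y\to0$ in probability under $|\Psi_t^\Delta|^2$, and hence under $\rho_t^\Delta$. The same is true of $v-y$. This proves Result C.

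The systems whose particles end with energy in $\Delta$ are thus eventually distributed and guided as if the wavefunction had been projected. The wavefunction itself obeys the Schrödinger equation throughout.

As an example, take a particle in the ground state of a cubical box of side $L$, and remove all the walls at once. (Release from a box was discussed by Bohm [18]. The estimate in [1] concerns the removal of one wall.) The particle is initially at rest, with $Q=3\pi^2\hbar^2/2mL^2$ inside the box. The released wavefunction has finite energy, but its gradient is discontinuous, so it lies outside the class treated in [3].

By Result B, the energy that the particle receives is distributed as $\hbar^2(k_1^2+k_2^2+k_3^2)/2m$, where the $k_j$ are independent, each with density

$$\frac{4\pi L\cos^2(kL/2)}{(\pi^2-k^2L^2)^2}\quad\ldots(28)$$

The mean transfer is exactly $3\pi^2\hbar^2/2mL^2$. The transfer in an individual case can be arbitrarily large, so the initial value of the quantum potential does not limit it.

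## 5. Conclusions

Almost every trajectory of a dispersing quantum system of finite energy has a final velocity and a conserved energy. The wave field's share of that energy passes wholly to the particles. The values obtained follow the Born rule, and selecting systems by these values reproduces the projected wavefunction at late times. For one particle, the existence of final velocities assumed in [5] holds for all states of finite energy and all potentials of the class (3). For interacting particles, the final velocities missing from [4] exist whenever the system breaks up completely.

The results have definite limits. Final velocities have not been established for many-particle systems that leave bound fragments. No rate of convergence is claimed, whereas [3] and [4] obtain one under their stronger hypotheses. The energy $\mathcal E$ depends on the whole wavefunction, so it does not supply the local energy density discussed in [2].
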